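\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ThR}{Reduction Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\DR}{{\mathbb R}}
\newcommand{\DC}{{\mathbb C}}
\newcommand{\dual}{{\mathsf D}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\LC}{{\mathbf L}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Small multiplicities]{The small multiplicity cases of Lusztig's conjecture}
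\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in odd characteristic (different from $3$ in type $G_2$) a Jordan--H\"older multiplicity of a baby Verma module equals its quantum analogue if the latter is at most two, or at most three in simply laced types. The characteristic may be smaller than the Coxeter number, and both bounds are optimal. More generally, in good odd characteristic the case of multiplicities at most $m$ reduces to root systems of rank at most $m$.
\end{abstract}
\maketitle

\section{Introduction}

The simple modules of a reductive group in characteristic $p$ are approximated by those of a quantum group at a $p$-th root of unity. The approximation is exact for large $p$, but the exceptional primes grow quickly with the rank. One may therefore ask which part of it is exact for all primes and all ranks at once. We answer this question, for odd primes, in terms of the size of the multiplicities involved.

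\subsection{Lusztig's conjecture}
Let $G$ be a simply connected semisimple group over an algebraically closed field $k$ of characteristic $p$, with root system $R$, weight lattice $X$ and Coxeter number $h$. Throughout we make the usual assumption of the theory of quantum groups at roots of unity:
\begin{center}
\emph{$p$ is odd, and $p\ne3$ if $R$ has a component of type $G_2$.}
\end{center}
For $\lambda\in X$ let $Z(\lambda)$ be the $X$-graded baby Verma module of the Lie algebra $\fg$ of $G$, and let $L(\lambda)$ be its simple quotient. Let $Z_q(\lambda)$ and $L_q(\lambda)$ be their analogues for the small quantum group at a primitive complex $p$-th root of unity. Put
$$
d(\lambda,\mu)=[Z(\lambda):L(\mu)],\qquad d_q(\lambda,\mu)=[Z_q(\lambda):L_q(\mu)].
$$
One always has $d_q\le d$. For $p>h$ the quantum numbers are values of Lusztig's periodic polynomials: in the normalization of \cite{F2} we have $d_q(x\cdot0,w\cdot0)=p_{w_0x,w_0w}(1)$ for $x,w$ in the affine Weyl group. Lusztig's conjecture \cite{L1}, in its version for all restricted weights, amounts to the equality $d=d_q$ for these primes (cf.~\cite{F3}).

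This equality holds if $p$ is large with respect to $R$ \cite{AJS,F4}. For $p<h$ there are counterexamples due to Andersen and Jantzen (cf.~\cite{And}), and Williamson \cite{W} found counterexamples with $p$ exponentially large in $h$.

\subsection{The multiplicity one case}
Fiebig \cite{F1} proved that for $p>h$ one has $d(x\cdot0,w\cdot0)=1$ if and only if $d_q(x\cdot0,w\cdot0)=1$. He deduced this from a description of the smooth locus of a moment graph. The corresponding $p$-smooth loci of Schubert varieties were later studied by Fiebig and Williamson \cite{FW} and by Juteau and Williamson \cite{JW}. Sobaje \cite{So} compared $d$ and $d_q$ for small primes as well, and determined which multiplicities are non-zero.

\subsection{Multiplicities two and three}
Our main result removes the hypothesis $p>h$ from Fiebig's theorem and extends it as far as possible in this generality.

\begin{theorem}\label{main} Let $\lambda,\mu\in X$.
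\begin{enumerate}
\item If $d_q(\lambda,\mu)\le2$, then $d(\lambda,\mu)=d_q(\lambda,\mu)$.
\item If $R$ is simply laced and $d_q(\lambda,\mu)\le3$, then $d(\lambda,\mu)=d_q(\lambda,\mu)$.
\item Neither bound can be raised. For $p=3$ there is a pair of weights with $d>d_q=3$ in type $C_3$, and one with $d>d_q=4$ in type $A_4$.
\end{enumerate}
\end{theorem}

In particular, for all $p>h$ and $m\le2$ (or $m\le 3$ if $R$ is simply laced),
$$
[Z(x\cdot0):L(w\cdot0)]=m\quad\text{if and only if}\quad p_{w_0x,w_0w}(1)=m.
$$
The examples in (3) have $p<h$. We do not determine the optimal bounds under the additional hypothesis $p>h$.

\subsection{Reduction to small rank}
Theorem \ref{main} comes from a result on arbitrary multiplicities. Fix $p$, and for $m\ge0$ consider the statement
$$
\LC(R,m):\quad d(\lambda,\mu)=d_q(\lambda,\mu)\text{ for all $\lambda,\mu$ with $d_q(\lambda,\mu)\le m$.}
$$
A \emph{Levi subsystem} of $R$ is the intersection of $R$ with a linear subspace.

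\begin{ThR} The statement $\LC(R,m)$ holds if and only if $\LC(R',m)$ holds for each irreducible Levi subsystem $R'\subset R$ such that either $\rk R'\le m$, or $\rk R'=m+1$ and $p$ is bad for $R'$.
\end{ThR}

The second alternative does not occur if $p$ is good for $R$, for example if $p>h$ or $p>5$. So a counterexample to Lusztig's conjecture in multiplicity $m$ forces one in rank at most $m$. The examples above show that this cannot be improved to $m-1$ in general.

The proof does not use moment graphs. To each facet of the Coxeter arrangement we attach a parabolically induced module of highest weight $\lambda$. The dominant chamber yields $Z(\lambda)$ and the origin yields $L(\lambda)$. We show that one can descend through the arrangement, one dimension at a time, so that the multiplicity of $L(\mu)$ drops at every step. Varying the Borel subalgebra and deforming the highest weight are techniques of Andersen, Jantzen and Soergel \cite{AJS}. Our modules are modelled on Braden's hyperbolic localization \cite{Br}, which Billey and Braden \cite{BB} used to compare Kazhdan--Lusztig polynomials with those of parabolic subgroups.

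\subsection{Contents}
Section \ref{sec-baby} collects the known results that we need. In Section \ref{sec-par} we study the induced modules, and in Section \ref{sec-red} we prove the Reduction Theorem. Section \ref{sec-LC} treats the root systems of small rank and completes the proof of Theorem \ref{main}.

\section{Baby Verma modules}\label{sec-baby}

General references for this section are \cite{AJS} and \cite[II.9, II.H]{J2}. We fix positive roots $R^+$ with half-sum $\rho$. We write $\le$ for the associated order on $X$ and $\CW$ for the Weyl group.

\subsection{The modular and the quantum setting}\label{settings}
The modular objects live in the category $\CC$ of finite dimensional $G_1T$-modules, i.e.~of compatibly $X$-graded modules over the restricted enveloping algebra $u(\fg)$. The quantum objects live in the analogous category for the small quantum group. Both categories have an exact duality $\dual$ that preserves characters, and in both of them the baby Verma module has the character
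$$
\ch Z(\lambda)=e^{\lambda-(p-1)\rho}\prod_{\alpha\in R^+}\sigma_\alpha,\qquad \sigma_\alpha:=\sum_{|j|\le(p-1)/2}e^{j\alpha}.
$$
Replacing $\lambda$ by $\lambda+p\nu$ multiplies $\ch L(\lambda)$ and $\ch L_q(\lambda)$ by $e^{p\nu}$. For restricted $\lambda$ these modules extend to simple modules of $G$ and of Lusztig's quantum group, respectively. So in each setting $\CW$ permutes the simple characters and fixes the restricted ones. Hence, for restricted $\mu$, the numbers $d((p-1)\rho-\gamma,\mu)$ and $d_q((p-1)\rho-\gamma,\mu)$ are $\CW$-invariant functions of $\gamma\in X$. They have finite support.

Reduction modulo $p$ (cf.~\cite{L2,APW1}) gives integers $a(\nu,\mu)\ge0$ with $a(\nu,\nu)=1$ and $\ch L_q(\nu)=\sum_{\mu\le\nu}a(\nu,\mu)\ch L(\mu)$. Thus
\begin{equation}\label{adj}
d(\lambda,\mu)=\sum_\nu d_q(\lambda,\nu)\,a(\nu,\mu).
\end{equation}
We write $[\psi:\mu]$ for the coefficient of $\ch L(\mu)$ in a linear combination $\psi$ of modular simple characters, and $[\psi:\mu]_q$ for the quantum analogue.

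All of this applies to the Levi subgroups of $G$, with the same lattice $X$. Their multiplicities vanish unless $\lambda-\mu$ lies in their root lattice, and then they can be computed in the derived group. Let $R'$ be generated by some of the simple roots. The weight spaces of $Z(\lambda)$ and $L(\lambda)$ with weights in $\lambda+\DZ R'$ form the corresponding modules for $R'$. So in both settings
\begin{equation}\label{levi}
\text{the multiplicities for $R$ and $R'$ agree if $\lambda-\mu\in\DZ R'$.}
\end{equation}

\subsection{Deformations}
Let $\Bbbk=k$ in the modular and $\Bbbk=\DC$ in the quantum setting. Let $B$ be the power series ring over $\Bbbk$ in variables $h_\alpha$ indexed by the simple roots. If $\beta^\vee=\sum c_\alpha\alpha^\vee$, put $h_\beta=\sum c_\alpha h_\alpha$. For a complete local $B$-algebra $A$ with residue field $\Bbbk$ there is a deformed category $\CC_A$ \cite[\S2]{AJS}. On the weight space of weight $\nu$ the element $H_\alpha$ acts by $\langle\nu,\alpha^\vee\rangle+h_\alpha$. In the quantum setting the action of $K_\alpha$ is multiplied by $\exp(\frac{(\alpha,\alpha)}2h_\alpha)$ instead. The duality extends to $A$-free objects, and projective objects lift to projective objects of $\CC_A$ \cite[\S4]{AJS}.

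The contravariant form on the deformed baby Verma module is a map $Z_B(\lambda)\to\dual Z_B(\lambda)$. Its determinant is the same in both settings. For $\beta\in R^+$ let $n_\beta\in\{1,\dots,p\}$ be congruent to $\langle\lambda+\rho,\beta^\vee\rangle$ modulo $p$, and put
$$
j_\beta(\lambda)=\sum_{i\ge0}\bigl(\ch Z(\lambda-(n_\beta+ip)\beta)-\ch Z(\lambda-(i+1)p\beta)\bigr)\in\DZ[X].
$$

\begin{theorem}[{\cite{KL}, cf.~\cite[\S\S5--6]{AJS}}]\label{det}
On the weight space of weight $\nu$ the determinant of $Z_B(\lambda)\to\dual Z_B(\lambda)$ is a unit times $\prod_{\beta\in R^+}h_\beta^{r_\beta}$, where $r_\beta$ is the coefficient of $e^\nu$ in $j_\beta(\lambda)$.
\end{theorem}

Accordingly, the proper terms of the Jantzen filtration of a baby Verma module have total character $\sum_\beta j_\beta(\lambda)$. Omitting the negative terms we obtain, for $\mu\ne\lambda$,
\begin{equation}\label{sum}
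d_q(\lambda,\mu)\le\sum_{(\beta,j)}d_q(\lambda-j\beta,\mu),
\end{equation}
where $\beta\in R^+$, $j>0$ and $j\equiv\langle\lambda+\rho,\beta^\vee\rangle\not\equiv0\pmod p$.

\subsection{Steinberg quotients}
Let $V(\lambda)$ and $V_q(\lambda)$ be the Weyl modules, and let $\chi(\lambda)$ be the Weyl character. For restricted $\mu$ put
$$
c_\mu(\gamma)=d_q((p-1)\rho-\gamma,\mu).
$$
The projective cover of $L_q(\mu)$ for Lusztig's quantum group is a tilting module and restricts to the projective cover for the small quantum group \cite{APW2}, cf.~\cite{So}. By the two reciprocity laws its character is
$$
\sum_{\lambda\text{ dominant}}[V_q(\lambda):L_q(\mu)]\,\chi(\lambda)=\chi((p-1)\rho)\sum_\gamma c_\mu(\gamma)e^{-\gamma}.
$$
Brauer's formula now gives, for dominant $\lambda$,
\begin{equation}\label{alt}
[V_q(\lambda):L_q(\mu)]=\sum_{w\in\CW}\sgn(w)\,d_q(w\cdot\lambda,\mu).
\end{equation}
We also need the following monotonicity property. It is due to Sobaje and builds on work of Ye.

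\begin{theorem}[{\cite[\S3]{So}}]\label{mono}
If $\gamma,\gamma'$ are dominant and $\gamma-\rho\uparrow\gamma'-\rho$ in the strong linkage order, then $c_\mu(\gamma')\le c_\mu(\gamma)$.
\end{theorem}

Suppose that $\gamma$ is dominant, $\beta\in R^+$, $j>0$ and $j\equiv-\langle\gamma,\beta^\vee\rangle\pmod p$. Then the theorem applies to the dominant conjugate $\gamma'$ of $\gamma+j\beta$, so $c_\mu(\gamma+j\beta)\le c_\mu(\gamma)$.

\section{Parabolic induction}\label{sec-par}

In this section we interpolate between $Z(\lambda)$ and $L(\lambda)$. It is essential that we use all parabolic subalgebras containing the fixed torus, and not only the standard ones.

\subsection{The modules $K_\xi$}\label{K}
The roots define a hyperplane arrangement in $E=\Hom(X,\DR)$. For $\xi\in E$ let $R_\xi=\{\alpha\in R\mid\xi(\alpha)=0\}$. Let $\fp_\xi=\fl_\xi\oplus\fn_\xi$ be the parabolic subalgebra whose Levi factor has the roots $R_\xi$ and whose nilradical has the roots $\alpha$ with $\xi(\alpha)>0$. Let $\rho_\xi$ be the half-sum of the latter roots. Then $(p-1)\rho_\xi$ is a character of the Levi subgroup. A superscript $\xi$ indicates objects associated with this subgroup and the positive system $R_\xi\cap R^+$. We define an exact functor
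$$
I_\xi\colon\CC^\xi\to\CC,\qquad I_\xi(N)=u(\fg)\otimes_{u(\fp_\xi)}(N\otimes k_{(p-1)\rho_\xi}).
$$
The twist ensures that
$$
\ch I_\xi(N)=\sigma_\xi\ch N,\qquad\text{where }\sigma_\xi:=\prod_{\alpha\in R^+\setminus R_\xi}\sigma_\alpha
$$
depends only on $R_\xi$. For $\kappa\in X$ put $\kappa_\xi=\kappa-\frac{p-1}2\sum_{\alpha\in R^+\setminus R_\xi}\alpha$ and
$$
\psi_\xi(\kappa)=\sigma_\xi\ch L^\xi(\kappa_\xi),\qquad \psi^q_\xi(\kappa)=\sigma_\xi\ch L^\xi_q(\kappa_\xi).
$$
Both characters have highest weight $\kappa$, with multiplicity one. Moreover, $\sigma_\xi\ch Z^\xi(\kappa_\xi)=\ch Z(\kappa)$. For dominant $\xi$ the functor $I_\xi$ has an obvious quantum version. Since $\CW$ permutes the simple quantum characters, $\psi^q_\xi(\kappa)$ is a sum of such characters for every $\xi$.

We now fix weights $\lambda\ne\mu$ and define
$$
K_\xi=I_\xi(L^\xi(\lambda_\xi)),\qquad f(\xi)=[K_\xi:L(\mu)].
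$$
The module $K_\xi$ depends only on the facet of $\xi$, and the number $f(\xi)$ depends only on $R_\xi$. We have $K_0=L(\lambda)$, and $K_\xi=Z(\lambda)$ if $\xi$ is dominant and regular.

\begin{lemma}\label{Kprop}
\begin{enumerate}
\item If $N\in\CC^\xi$ is simple, then $\dual I_\xi(N)\cong I_{-\xi}(N)$. In particular, $\dual K_\xi\cong K_{-\xi}$.
\item If $\eta$ lies in the closure of the facet of $\xi$, then $K_\eta$ is a subquotient of $K_\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The module $I_\xi(N)$ is free over the local Frobenius algebra $u(\fn_{-\xi})$, and $\xi$ is constant on the weights of $N$. So the socle of $I_\xi(N)$ over $u(\fn_{-\xi})$ is the sum of those weight spaces on which $\xi$ is minimal. Every non-zero submodule meets this sum. Dually, $\dual I_\xi(N)$ is generated by the corresponding sum of weight spaces. That sum is killed by $\fn_{-\xi}$, and its character shows that it is isomorphic to $N\otimes k_{-(p-1)\rho_\xi}$. We obtain a surjection $I_{-\xi}(N)\to\dual I_\xi(N)$ between modules of the same dimension.

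(2) We have $\fp_\xi=(\fp_\xi\cap\fl_\eta)\oplus\fn_\eta$. Induction in stages gives $K_\xi=I_\eta(M)$ for a module $M\in\CC^\eta$ of highest weight $\lambda_\eta$. Now $L^\eta(\lambda_\eta)$ is a subquotient of $M$, and $I_\eta$ is exact.
\end{proof}

\subsection{Admissible points}
Let $K_\xi^\circ\subset K_\xi$ be the submodule generated by the one-dimensional weight space of weight $\lambda$. Then $f=f'+f''$, where
$$
f'(\xi)=[K^\circ_\xi:L(\mu)],\qquad f''(\xi)=[K_\xi/K^\circ_\xi:L(\mu)].
$$

\begin{definition} We call $\xi$ \emph{admissible} if $f''(\xi)=0$.
\end{definition}

Dominant regular points are admissible, as $Z(\lambda)$ is generated by its highest weight space.

\begin{lemma}\label{adm}
\begin{enumerate}
\item If $\eta$ lies in the closure of the facet of $\xi$, then $f'(\eta)\le f'(\xi)$ and $f''(\eta)\le f''(\xi)$.
\item If $\xi$ and $-\xi$ are both admissible, then $f(\xi)=0$.
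\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $K_\eta=M_1/M_2$ with $M_2\subset M_1\subset K_\xi$. Since $\lambda$ is a weight of $K_\eta$, we have $K^\circ_\xi\subset M_1$, and $K^\circ_\xi$ maps onto $K^\circ_\eta$. Moreover, $K_\eta/K^\circ_\eta=M_1/(M_2+K^\circ_\xi)$ is a subquotient of $K_\xi/K^\circ_\xi$.

(2) Let $M$ be the largest submodule of $K_\xi$ that does not have $\lambda$ as a weight. By Lemma \ref{Kprop} it is dual to $K_{-\xi}/K^\circ_{-\xi}$. So $L(\mu)$ occurs neither in $M$ nor in $K_\xi/K^\circ_\xi$. It does not occur in $K^\circ_\xi/(K^\circ_\xi\cap M)\cong L(\lambda)$ either.
\end{proof}

The next result is the key step of the paper.

\begin{proposition}\label{step}
Suppose that $\xi$ is admissible and $f(\xi)>0$. Then there is an admissible $\eta$ with $\rk R_\eta=\rk R_\xi+1$ and $f(\eta)<f(\xi)$.
\end{proposition}
\begin{proof}
Assume that there is no such $\eta$. Let $F\subset E$ be the annihilator of $R_\xi$. It is non-zero, since $f(0)=0$. The roots outside $R_\xi$ cut $F$ into chambers, and $f$ takes the value $f(\xi)$ on each of them.

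Let $\xi_1,\xi_2$ lie in adjacent chambers of $F$, with $\xi_1$ admissible, and let $\eta$ be a generic point of the common wall. Then $\rk R_\eta=\rk R_\xi+1$, and $\eta$ is admissible by Lemma \ref{adm}(1). Our assumption forces $f(\eta)\ge f(\xi)$. Using the same lemma for $\xi_2$ we get
$$
f'(\xi_2)\ge f'(\eta)=f(\eta)\ge f(\xi)=f(\xi_2).
$$
So $\xi_2$ is admissible. Any two chambers of $F$ are joined by a gallery, hence $-\xi$ is admissible. This contradicts Lemma \ref{adm}(2).
\end{proof}

\subsection{Maximal parabolic subalgebras}
For the last step of the descent we compare $I_\xi$ with $I_{-\xi}$ by a Jantzen sum, which turns out to be the same in both settings.

\begin{lemma}\label{J}
Suppose that $p$ is good for $R$ and that $\rk R_\xi=\rk R-1$. There is an additive map $J$ from the span of the characters of $\CC^\xi$ to $\DZ[X]$ with the following properties.
\begin{enumerate}
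\item Let $N$ be a simple module for the Levi datum $R_\xi$ in one of the two settings. Then $J(\ch N)$ is a sum of simple characters of that setting, each of which occurs in $\sigma_\xi\ch N$.
\item Let $N\in\CC^\xi$ be simple. For a suitable $B$-algebra structure on $A=k[[t]]$ there is an injection $\iota\colon M^+\to M^-$ of $A$-free objects of $\CC_A$ such that $M^\pm/tM^\pm\cong I_{\pm\xi}(N)$ and such that the cokernel of $\iota$ has the character $J(\ch N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
After conjugating by $\CW$ we may assume that $\xi$ is dominant. We first work in either of the two settings. For a deformed Levi module $N$ that is free over the deformation ring we define $I_\xi(N)$ as before and put $I^\vee_\xi(N)=\dual I_\xi(\dual N)$. As graded modules both are naturally of the form $Y\otimes N$ with $\ch Y=\sigma_\xi$. Frobenius reciprocity gives the natural map from induction to coinduction,
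$$
\iota_N\colon I_\xi(N)\to I^\vee_\xi(N).
$$

Take $N=Z^\xi_B(\kappa_\xi)$, with contravariant form $s\colon N\to\dual N$. Then $I_\xi(N)=Z_B(\kappa)$, and $I^\vee_\xi(s)\circ\iota_N$ is the contravariant form of $Z_B(\kappa)$. By Theorem \ref{det} for $R_\xi$, the determinant of $I^\vee_\xi(s)$ accounts precisely for the factors with $\beta\in R_\xi$ in Theorem \ref{det} for $R$. So on each weight space the determinant of $\iota_N$ is, up to a unit, the product of the factors with $\beta\notin R_\xi$.

Let $\alpha_0$ be the simple root outside $R_\xi$. Define $B\to A=\Bbbk[[t]]$ by sending $h_{\alpha_0}$ to $t$ and the other variables to $0$. As $p$ is good, each $h_\beta$ with $\beta\notin R_\xi$ is sent to a non-zero multiple of $t$. As the coroots of $R_\xi$ are sent to $0$, each undeformed Levi module $N$ yields a deformed one, $N\otimes A$. For $N=Z^\xi(\kappa_\xi)$ we have shown that $\iota_{N\otimes A}$ is injective and that its cokernel has the character
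\begin{equation}\label{Jbaby}
\sum_{\beta\in R^+\setminus R_\xi}j_\beta(\kappa).
\end{equation}
Determinants are multiplicative in short exact sequences, and each simple module is a quotient of a baby Verma module. So $\iota_{N\otimes A}$ is injective for all $N$, and the character of its cokernel is an additive function of $\ch N$. We call this function $J$ in the modular and $J_q$ in the quantum setting. The $t$-adic layers of the cokernel are quotients of $I^\vee_\xi(N)$. This gives (1) for $J$ and for $J_q$ in their respective settings, and (2) follows from Lemma \ref{Kprop}(1).

It remains to see that $D=J-J_q$ vanishes on the quantum characters. By \eqref{Jbaby} it vanishes on baby Verma characters. Hence $D(\ch L^\xi_q(\kappa_\xi))$ is a linear combination of terms of the same form with $\kappa'<\kappa$ in place of $\kappa$. Such a term only involves weights $\le\kappa'$. By iteration, the weights of $D(\ch L_q^\xi(\kappa_\xi))$ lie arbitrarily far below $\kappa$, so this element is zero.
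\end{proof}

\section{Reduction to Levi subsystems}\label{sec-red}

We now compare the descent of Proposition \ref{step} with the quantum multiplicities.

\begin{proposition}\label{ind}
Suppose that $\LC(R',m)$ holds for all proper Levi subsystems $R'$ of $R$. If $\rk R\ge m+2$, or if $\rk R=m+1$ and $p$ is good for $R$, then $\LC(R,m)$ holds.
\end{proposition}

\begin{proof}
Assume that $\LC(R,m)$ fails at a pair $(\lambda,\mu)$. After a translation by $pX$ we may take $\mu$ restricted.

\emph{Step 1: the choice of $\lambda$.} The set of $\gamma$ such that $\LC(R,m)$ fails at $((p-1)\rho-\gamma,\mu)$ is finite and $\CW$-stable. Choose a maximal element $\gamma$. It is dominant. Put $\lambda=(p-1)\rho-\gamma$, and note that $\lambda\ne\mu$.

We claim that $d_q(\lambda,\nu)a(\nu,\mu)=0$ for all $\nu\ne\lambda,\mu$. Suppose that this fails for $\nu$. By \eqref{sum} there are $\beta\in R^+$ and $j>0$ with $j\equiv-\langle\gamma,\beta^\vee\rangle\pmod p$ such that $\lambda'=\lambda-j\beta$ satisfies $d_q(\lambda',\nu)\ne0$. Then $d(\lambda',\mu)>d_q(\lambda',\mu)$ by \eqref{adj}, while
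$$
d_q(\lambda',\mu)=c_\mu(\gamma+j\beta)\le c_\mu(\gamma)\le m
$$
by Theorem \ref{mono}. This contradicts the maximality of $\gamma$.

The claim and \eqref{adj} show that $a:=a(\lambda,\mu)$ is positive. The claim also gives
\begin{equation}\label{star}
[\psi:\mu]=[\psi:\mu]_q+a\,[\psi:\lambda]_q
\end{equation}
whenever $\psi$ is a sum of characters of composition factors of $Z_q(\lambda)$.

\emph{Step 2: comparison of the induced characters.} Let $\xi\ne0$, so that $\LC(R_\xi,m)$ holds. Multiplying the decompositions for $R_\xi$ by $\sigma_\xi$ we get
\begin{align}
\ch Z(\lambda)&=\sum_{\kappa\le\lambda}d^\xi_q(\lambda_\xi,\kappa_\xi)\,\psi^q_\xi(\kappa),\label{dec1}\\
\psi^q_\xi(\lambda)&=\sum_{\kappa\le\lambda}a^\xi(\lambda_\xi,\kappa_\xi)\,\psi_\xi(\kappa).\label{dec2}
\end{align}
Each $\psi^q_\xi(\kappa)$ is a sum of simple quantum characters, so \eqref{star} applies to those that occur in \eqref{dec1}. We claim that
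\begin{equation}\label{van}
[\psi_\xi(\kappa):\mu]=0\quad\text{if $\kappa<\lambda$ and $a^\xi(\lambda_\xi,\kappa_\xi)\ne0$.}
\end{equation}
Indeed, for such $\kappa$ the numbers $d^\xi(\lambda_\xi,\kappa_\xi)$ and $d^\xi_q(\lambda_\xi,\kappa_\xi)$ differ, so $d^\xi_q(\lambda_\xi,\kappa_\xi)>m$. Since $d_q(\lambda,\mu)\le m$, equation \eqref{dec1} forces $[\psi^q_\xi(\kappa):\mu]_q=0$. We also have $[\psi^q_\xi(\kappa):\lambda]_q=0$, as $\kappa<\lambda$. Hence $[\psi_\xi(\kappa):\mu]\le[\psi^q_\xi(\kappa):\mu]=0$ by \eqref{star}.

Put $f_q(\xi)=[\psi^q_\xi(\lambda):\mu]_q\ge0$. From \eqref{dec2}, \eqref{van} and \eqref{star} we obtain
\begin{equation}\label{ffq}
f(\xi)=[\psi^q_\xi(\lambda):\mu]=f_q(\xi)+a\qquad\text{for all $\xi\ne0$.}
\end{equation}

\emph{Step 3: the descent.} By \eqref{ffq} the function $f$ is positive away from the origin. We start at a dominant regular point, where $f=d(\lambda,\mu)\le m+a$, and apply Proposition \ref{step} exactly $\rk R-1$ times. We reach an admissible $\xi$ with $\rk R_\xi=\rk R-1$ and
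$$
0\le f_q(\xi)\le m-(\rk R-1).
$$
This is absurd if $\rk R\ge m+2$. So $\rk R=m+1$, the prime $p$ is good, $f_q(\xi)=0$ and $f(\xi)=f(-\xi)=a$.

\emph{Step 4: the opposite point.} We apply Lemma \ref{J} to $N=L^\xi(\lambda_\xi)$ and to $N_q=L^\xi_q(\lambda_\xi)$. Let $b$ be the coefficient of $e^\lambda$ in $J(\ch N_q)$. The simple quantum characters in $J(\ch N_q)$ all occur in $\psi^q_\xi(\lambda)$. Therefore $[J(\ch N_q):\lambda]_q=b$ and $[J(\ch N_q):\mu]_q=0$, and \eqref{star} yields $[J(\ch N_q):\mu]=ab$. The difference
$$
J(\ch N_q)-J(\ch N)=\sum_{\kappa<\lambda}a^\xi(\lambda_\xi,\kappa_\xi)\,J(\ch L^\xi(\kappa_\xi))
$$
involves neither $e^\lambda$ nor $\ch L(\mu)$, by Lemma \ref{J}(1) and \eqref{van}. So the cokernel of the map $\iota\colon M^+\to M^-$ associated with $N$ contains $L(\mu)$ exactly $ab$ times, and its weight space of weight $\lambda$ has length $b$.

Let $M^\pm_\circ\subset M^\pm$ be generated by the weight space of weight $\lambda$, which is free of rank one over $A$. Then $\iota(M^+_\circ)=t^bM^-_\circ$, and the image of $M^\pm_\circ$ in $K_{\pm\xi}$ is $K^\circ_{\pm\xi}$. Let $Q\in\CC_A$ be a projective lift of the projective cover of $L(\mu)$, and put $\sH=\Hom(Q,\cdot)$. This functor is exact, and on objects of finite length its length is the multiplicity of $L(\mu)$. In particular, $\sH M^-$ is free of rank $a$ over $A$.

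Since $\xi$ is admissible, Nakayama's lemma gives $\sH M^+_\circ=\sH M^+$. Hence
$$
\iota(\sH M^+)=t^b\,\sH M^-_\circ\subset t^b\,\sH M^-\subset\sH M^-.
$$
Both $\iota(\sH M^+)$ and $t^b\,\sH M^-$ have colength $ab$ in $\sH M^-$. It follows that $\sH M^-_\circ=\sH M^-$, so $-\xi$ is admissible. Lemma \ref{adm}(2) now gives $a=f(\xi)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Reduction Theorem]
Each Levi subsystem is conjugate to one that is generated by simple roots. So $\LC(R,m)$ implies $\LC(R',m)$ by \eqref{levi}. We prove the converse by induction on the rank. For irreducible $R$ it is part of the hypothesis or follows from Proposition \ref{ind}.

For reducible $R$ the numbers $d$ and $d_q$ are products over the components. Suppose that $d_q(\lambda,\mu)\le m$. If one of its factors is zero, then so is the corresponding factor of $d(\lambda,\mu)$. Otherwise all of its factors are at most $m$, and each agrees with the corresponding factor of $d(\lambda,\mu)$.
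\end{proof}

\section{Lusztig's conjecture in small multiplicities}\label{sec-LC}

It remains to inspect a few root systems. We use the sum formula for Weyl modules \cite[II.8.19]{J2}. For dominant $\lambda$ the radical of $V(\lambda)$ is the first term of a descending filtration whose terms have total character
$$
S(\lambda)=\sum_{\beta\in R^+}\ \sum_{0<jp<\langle\lambda+\rho,\beta^\vee\rangle}\nu_p(jp)\,\chi(s_{\beta,jp}\cdot\lambda).
$$
Here $\nu_p$ is the $p$-adic valuation. The same holds for $V_q(\lambda)$ and the sum $S_q(\lambda)$ in which $\nu_p(jp)$ is replaced by $1$ \cite[\S10]{APW1}.

\subsection{Root systems of small rank}

\begin{lemma}\label{small} In types $A_1$, $A_2$, $A_3$, $B_2$ and $G_2$ we have $d=d_q$.
\end{lemma}
\begin{proof}
We must show that $\ch L(\lambda)=\ch L_q(\lambda)$ for restricted $\lambda$. For $p>h$ Lusztig's formula holds in these types by Jantzen's calculations (\cite{J1}, \cite[II.8.22]{J2}), and it holds for the quantum group \cite[II.H.12]{J2}. Singular weights follow by translation. This leaves $p=3$ in types $A_2$, $B_2$, $A_3$ and $p=5$ in type $G_2$.

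In these cases $\langle\lambda+\rho,\beta^\vee\rangle\le p(h-1)\le p^2$, so $S(\lambda)=S_q(\lambda)$. Hence each composition factor of the radical of $V(\lambda)$ occurs in the reduction modulo $p$ of the radical of $V_q(\lambda)$. So it suffices to show that $V(\lambda)$ is multiplicity free.

We write weights in the basis of fundamental weights, with the first simple root short. We write $\ell_\kappa$ for the character of the simple $G$-module of highest weight $\kappa$. The only non-zero sum for restricted $\lambda$ is $S(11)=\ell_{00}$ in type $A_2$, and $S(21)=\ell_{20}$ in type $B_2$. In type $A_3$ the non-zero sums are, up to duality,
\begin{gather*}
S(110)=\ell_{001},\quad S(020)=\ell_{000},\quad S(111)=\ell_{200}+\ell_{002},\\
S(202)=\ell_{101},\quad S(121)=\ell_{020},\quad S(212)=\ell_{010},\\
S(211)=\ell_{300}+2\ell_{110}+\ell_{001}.
\end{gather*}
The weight $110$ has multiplicity $4$ in $Z(211)$ and in $V(211)$. Let $v$ be a highest weight vector and let $F_1,F_2,F_3$ be the negative simple root vectors. The vectors $F_1F_3F_2v$, $F_3F_2F_1v$, $F_2F_1F_3v$ have the Gram matrix
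$$
\begin{pmatrix}6&4&2\\4&8&4\\2&4&6\end{pmatrix}
$$
for the contravariant form, of determinant $128$. So the weight $110$ has multiplicity at least $3$ in $L(211)$. Thus $V(211)$ is multiplicity free, and we note for later use that
\begin{equation}\label{A3}
d_q(211,110)\le d(211,110)\le1.
\end{equation}

In type $G_2$ the non-zero sums are
\begin{gather*}
S(31)=\ell_{02},\quad S(12)=\ell_{21},\quad S(03)=\ell_{30},\quad S(04)=\ell_{20},\\
S(14)=\ell_{01},\quad S(24)=\ell_{14},\quad S(34)=\ell_{04},\\
S(22)=\ell_{40}+\ell_{11},\quad S(32)=\ell_{21}+\ell_{01},\quad S(13)=\ell_{30}+\ell_{20},\\
S(23)=\ell_{11}+\ell_{10},\quad S(33)=\ell_{42}+\ell_{00},\quad S(42)=\ell_{41}+2\ell_{02},\\
S(41)=\ell_{50}+2\ell_{31}+\ell_{02},\quad S(43)=\ell_{61}+2\ell_{23}+\ell_{10}.
\end{gather*}
By L\"ubeck's tables \cite{Lu} the modules $L(41)$, $L(42)$ and $L(43)$ have dimensions $469$, $2380$ and $4830$. The corresponding Weyl modules have dimensions $924=469+7+371+77$, $2926=2380+469+77$ and $7293=4830+448+2008+7$. So they are multiplicity free as well.
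\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (1) and (2)]
An odd prime is good for the irreducible root systems of rank $3$, and also for $A_4$ and $D_4$. By the Reduction Theorem, $\LC(R,2)$ therefore follows from the cases of rank at most $2$. For simply laced $R$ the statement $\LC(R,3)$ follows in the same way from types $A_1$, $A_2$ and $A_3$. Lemma \ref{small} covers all of these.
\end{proof}

We turn to part (3). Let $p=3$. In both examples we find restricted weights $\lambda,\mu$ such that $L(\mu)$ occurs in $S(\lambda)$, but not in the reduction of $S_q(\lambda)$. Then $L(\mu)$ occurs in $V(\lambda)$, but not in the reduction of the radical of $V_q(\lambda)$. Consequently
\begin{equation}\label{ex}
a(\lambda,\mu)>0\qquad\text{and}\qquad[V_q(\lambda):L_q(\mu)]=0.
\end{equation}
The first statement gives $d(\lambda,\mu)>d_q(\lambda,\mu)$. In view of parts (1) and (2) it then suffices to bound $d_q(\lambda,\mu)$ from above. Put $c=c_\mu$ and $\omega=2\rho-\mu$. By \eqref{alt} the second statement reads
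\begin{equation}\label{alt3}
\sum_{w\in\CW}\sgn(w)\,c(3\rho-w(\lambda+\rho))=0.
\end{equation}
Recall that $c$ is $\CW$-invariant, that $c(\omega)=1$, and that $c(\gamma)=0$ unless $\gamma\le\omega$. We use the standard coordinates, and $[x_1,x_2,\dots]$ denotes the weight $\kappa$ with $\kappa+\rho=(x_1,x_2,\dots)$.

\subsection{A failure in multiplicity three}
Let $R$ be of type $C_3$, so $\rho=(3,2,1)$. Take $\lambda=[6,4,2]$ and $\mu=[4,3,1]$. In both settings the sum formula gives
$$
S[4,3,1]=\chi[3,2,1],\quad S[5,3,2]=\chi[4,3,1]-\chi[3,2,1],\quad S[5,4,3]=0.
$$
So the simple characters of these three weights are the same in both settings, and $\chi[5,3,2]=\ch L[5,3,2]+\ch L(\mu)$. Next,
\begin{align*}
S_q(\lambda)&=\chi[5,4,3]+\chi[5,3,2]-\chi[4,3,1]+\chi[3,2,1]\\
&=\ch L[5,4,3]+\ch L[5,3,2].
\end{align*}
The term $\chi[5,3,2]$ belongs to $jp=9$, so $S(\lambda)=S_q(\lambda)+\chi[5,3,2]$. This proves \eqref{ex}.

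Here $\omega=(5,3,2)$. The only arguments in \eqref{alt3} whose dominant conjugates are $\le\omega$ are $(3,2,1)$, with sign $+$, and $(3,2,5)$, $(3,4,-1)$, $(5,0,1)$, with sign $-$. Hence
$$
d_q(\lambda,\mu)=1+c(4,3,1)+c(5,1,0).
$$
By \eqref{sum} we have $c(4,3,1)=d_q([5,3,2],\mu)\le1+d_q([5,2,3],\mu)$. A second application of \eqref{sum} shows that the last term is zero.

By \eqref{levi}, the number $c(5,1,0)=d_q([4,5,3],\mu)$ equals $d_q([5,3],[3,1])$ in type $C_2$. The module $V_q[5,3]$ is simple by the proof of Lemma \ref{small}. So \eqref{alt} gives $d_q([5,3],[3,1])=d_q([3,5],[3,1])$. This is at most $1$, since the last two weights differ by a multiple of a simple root. We conclude that $d_q(\lambda,\mu)\le3$, and equality holds by part (1).

\subsection{A failure in multiplicity four}
Let $R$ be of type $A_4$. We take coordinates modulo $(1,1,1,1,1)$ and put
\begin{align*}
\kappa_0&=[8,6,5,4,2],&\mu=\kappa_1&=[8,7,5,3,2],\\
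\kappa_2&=[9,8,5,2,1],&\lambda&=[10,8,5,2,0].
\end{align*}
In the sum formula for any of these weights, a reflection that moves one of the entries $8,5,2$ produces a repeated entry and contributes zero. The other reflections give, in both settings,
$$
S(\kappa_0)=0,\quad S(\kappa_1)=\chi(\kappa_0),\quad S(\kappa_2)=\chi(\kappa_1)-\chi(\kappa_0).
$$
So $\chi(\kappa_i)=\ch L(\kappa_i)+\ch L(\kappa_{i-1})$ for $i=1,2$. Finally,
$$
S_q(\lambda)=\chi(\kappa_2)-\chi(\kappa_1)+\chi(\kappa_0)=\ch L(\kappa_2),
$$
whereas $S(\lambda)=S_q(\lambda)+\chi(\kappa_2)$. This proves \eqref{ex}.

Here $3\rho=(11,8,5,2,-1)$ and $\omega=(3,1,0,-1,-3)$. In a non-zero term of \eqref{alt3} all entries of the argument have absolute value at most $3$. So $w$ moves each entry of $\lambda+\rho$ by at most one place, i.e.~it is a product of commuting simple reflections. For a product of two such reflections the dominant conjugate of the argument is not $\le\omega$. For $s_2$ and $s_3$ the argument is conjugate to $\omega$. Adding the terms for $s_1$ and $s_4$ we get
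$$
d_q(\lambda,\mu)=2+c(3,0,0,-1,-2)+c(2,1,0,0,-3).
$$
The last two summands are interchanged by the diagram automorphism. The first of them is $d_q([8,8,5,3,1],\mu)$. By \eqref{levi} it equals $d_q(211,110)$ in type $A_3$, which is at most $1$ by \eqref{A3}. So $d_q(\lambda,\mu)\le4$, and equality holds by part (2). This completes the proof of Theorem \ref{main}.

\end{document}
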